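\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\begin{center}
{\Large A classification of convex models for spatial extremes\\ by their dependence structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Models that allow both asymptotic dependence and asymptotic independence often rely on a random effect shared by all sites. We show that convexity forces this structure. We study stationary lattice fields whose finite-dimensional distributions are $(-1)$-concave, a nonparametric class that contains all log-concave fields and the usual Student and skew-$t$ processes. Under a spectral condition, every such field is a random location-scale transformation of one ergodic log-concave field. For isotropic fields in three or more dimensions, a univariate saddlepoint determines the dependence class: either all pairs of sites are asymptotically independent, or tail dependence does not vanish with distance. The same holds in the plane unless the ergodic factor has a tail only slightly lighter than exponential. In the same settings, we deduce that tail-trivial fields with regular unimodal densities are asymptotically independent. On the line these conclusions about tail dependence are false.
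\end{abstract}

\section{Introduction}\label{s:intro}
The risk from heat waves, floods and windstorms depends on whether the most severe events affect several locations at once. If they do so with a probability that stays positive as the threshold increases, the process is asymptotically dependent, and if this probability vanishes it is asymptotically independent. The two classes lead to very different extrapolations, and few observations bear directly on the choice between them.

Several models therefore include both classes. Wadsworth and Tawn (2012) take the maximum of two processes. Tian and Reich (2020) combine the hierarchical extreme value process (HEVP) of Reich and Shaby (2012) with a Dirichlet process mixture, and report the posterior probability of an indicator $\delta$ of asymptotic dependence. A second approach applies a random location or scale to a simpler field (Huser et al., 2017; Morris et al., 2017; Krupskii et al., 2018; Huser and Wadsworth, 2019; Engelke et al., 2019; Dell'Oro et al., 2026). The random effect is then common to all sites, so dependence persists at every distance, which is a recognized weakness (Huser and Wadsworth, 2022). Tail dependence that fades with distance has been obtained with many local random effects, as in the HEVP and in Hazra et al. (2025) and Shi et al. (2024). This raises the question of whether a model with a simple shape, such as a unimodal joint density, could achieve the same.

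The papers above determine the dependence class for given constructions. The closest general result is due to Balkema and Nolde (2010), who extend the theorem of Sibuya (1960) on Gaussian vectors to light-tailed unimodal densities. They require the level sets to converge to a shape whose bivariate projections do not contain their coordinatewise supremum. For a spatial model these projections are rarely known, and convexity alone does not settle the bivariate problem.

In this paper we show that convexity does settle the problem for a stationary field, with no knowledge of the level sets. We first prove that location-scale mixtures exhaust a large nonparametric class of convex models. We then give a necessary and sufficient condition for asymptotic independence in this class, and show that the only alternative is tail dependence that does not decay. Next we pass to unimodal models, and find that unimodality, independence at long range and asymptotic dependence at short range are incompatible. These results need at least two spatial dimensions, and in exactly two they need a mild marginal condition. We give a counterexample on the line.

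The proofs use two recent inequalities from convex geometry: the variance bound for quadratic forms of Letwin (2026), and the Kannan--Lov\'asz--Simonovits (KLS) inequality (Bizeul et al., 2026; Balasubramanian and Kasiviswanathan, 2026). Dimension enters through a discrete Sobolev inequality, in the spirit of Mermin and Wagner (1966).

Section \ref{s:method} states the results and Section \ref{s:app} applies them to existing models. Section \ref{s:disc} discusses their limits. The proofs are in the appendices.

\section{Statistical methods}\label{s:method}
\subsection{Review of tail dependence and convex models}
Let $X(s)$, $s\in\Z^d$, be a stationary field whose marginal distribution has upper endpoint $x^\star\le\infty$. The tail dependence at lag $h$ and threshold $x<x^\star$ is
\[
\chi_x(h)=\Pp\{X(h)>x\mid X(0)>x\}.
\]
The field is asymptotically independent at lag $h$ if $\chi_x(h)\to0$ as $x\uparrow x^\star$, and asymptotically dependent if $\liminf\chi_x(h)>0$. We write $\chi(h)$ for the limit when it exists. These notions depend only on the copula, so it is enough that the assumptions below hold after some increasing marginal transformation.

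We call $X$ \emph{isotropic} if its law is invariant under permutations and sign changes of the coordinates of $s$. An isotropic process on $\R^d$ has this property on every square grid, so our results apply to it at each distance. Let $B_n=\{-n,\ldots,n\}^d$, let $\mathcal I$ be the shift-invariant $\sigma$-field, and let $R=\E\{X(0)\mid\mathcal I\}$ be the spatial mean.

A distribution is \emph{log-concave} if it has a log-concave density on the affine hull of its support. It is \emph{$(-1)$-concave} if that density has the form $\varphi^{-(k+1)}$, where $k$ is the dimension of the hull and $\varphi$ is convex with values in $(0,\infty]$ (Borell, 1975). The second class contains the first. It also contains heavy-tailed laws, such as the multivariate $t$ with at least one degree of freedom. A field has either property if all its finite-dimensional distributions do. Our assumptions are:
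\begin{itemize}
\item[(A1)] $X$ is stationary and $(-1)$-concave, and is not almost surely constant in $s$.
\item[(A2)] Almost every ergodic component of $X$ has finite variance and a spectral density; or $X$ has finite variance and $X-R$ has a spectral density.
\end{itemize}
Assumption (A2) holds, for example, if the covariance function is a constant plus a square-summable function.

\subsection{A location-scale representation}
\begin{theorem}\label{t:rep}
Under (A1) and (A2),
\begin{equation}\label{rep}
X(s)=\frac{V+W(s)}{T},
\end{equation}
where $W$ is a stationary, ergodic, centered, log-concave field with a nonzero spectral density, and $(T,V)$ is a log-concave pair independent of $W$, with $T>0$. If $X$ is log-concave, then we may take $T=1$.
\end{theorem}

Thus a convex model has at most two global random effects, a location and a scale. The derivation is in Appendix A.2.1.

\subsection{Tail dependence of convex models}
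Let $X$ be any field of the form \eqref{rep}. Define
\[
\Lambda(t)=\log\E e^{tW(0)},\qquad \lambda=\sup\{t:\Lambda(t)<\infty\}\in(0,\infty].
\]
For $\E V/\E T<x<x^\star$, define the saddlepoint
\begin{equation}\label{saddle}
t(x)=\mathop{\mathrm{argmin}}_{t>0}\left\{\Lambda(t)+\log\E e^{t(V-xT)}\right\}\in(0,\lambda).
\end{equation}
It involves only the law of $(T,V)$ and the marginal law of $W$. It measures how far $W$ must be tilted to produce an exceedance of $x$. In the plane we use one further assumption:
\begin{itemize}
\item[(A3)] $\lambda<\infty$, or $\log\{1+\Lambda(t)\}=o\{(\log t)^2\}$ as $t\to\infty$.
\end{itemize}
The upper tail of $W(0)$ is never heavier than exponential. Assumption (A3) covers exponential and gamma tails, all tails bounded by $\exp(-w^{1+\epsilon})$ for some $\epsilon>0$, and finite endpoints. It excludes intermediate tails such as $\exp(-w\log w)$.

\begin{theorem}\label{t:main}
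Let $X$ have the form \eqref{rep}.
\begin{itemize}
\item[(a)] There is a universal constant $c>0$ such that, for all $x$ and $h$,
\[
\chi_x(h)\ge c\,\Pp\{W(0)>m,\ W(h)>m\},\qquad m=\Lambda'\{t(x)\}.
\]
\item[(b)] Suppose $x_k\uparrow x^\star$ and $t(x_k)\to\lambda$. Then
\[
\min_{1\le i\le r}\chi_{x_k}(h_i)\longrightarrow0
\]
for any linearly independent lags $h_1,\ldots,h_r$, provided that $r=3$, or $r=2$ and (A3) holds, or $r=1$ and $\lambda<\infty$.
\end{itemize}
\end{theorem}

Part (b) is the main step, and its idea is as follows. If neighboring sites are asymptotically dependent, then an extreme at one site must suppress the local fluctuations of $W$ by a factor of order $t(x)$. The suppressed region must also look nearly the same when it is shifted by one site. Convexity turns the second requirement into a bound on a Dirichlet energy, and in two or more dimensions the first requirement violates that bound. Appendix A.2.2 gives the proof.

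\begin{corollary}\label{c:dich}
Let $X$ be isotropic and satisfy (A1) and (A2). Suppose that $d\ge3$, or that $d=2$ and (A3) holds. Then $X$ is asymptotically independent at every nonzero lag if and only if $t(x)\to\lambda$. This is always the case if $X$ is ergodic. If the limits $\chi(h)$ exist, then either
\[
\chi(h)=0\ \text{ for all }h\ne0,\qquad\text{or}\qquad
\liminf_{n\to\infty}\frac1{|B_n|}\sum_{h\in B_n}\chi(h)>0 .
\]
\end{corollary}

An ergodic max-stable field has $|B_n|^{-1}\sum_{h\in B_n}\chi(h)\to0$ (Wang et al., 2013). Therefore the only ergodic max-stable field that can be the limit for maxima of a model in Corollary \ref{c:dich} is the independent field. This rules out the Smith process and the Brown--Resnick processes with power variograms.

For log-concave fields the criterion is explicit. Let $\lambda_V=\sup\{t:\E e^{tV}<\infty\}$.

\begin{corollary}\label{c:lc}
In Corollary \ref{c:dich}, suppose that $X$ is log-concave, so that $X=V+W$. Then
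\[
\delta=I(\lambda_V<\lambda)
\]
is the indicator of asymptotic dependence at every nonzero lag. If $\delta=0$ then $\chi(h)=0$, and if $\delta=1$ then
\[
\chi(h)=\frac{\E\min\{e^{\lambda_VW(0)},e^{\lambda_VW(h)}\}}{\E e^{\lambda_VW(0)}} .
\]
\end{corollary}

The last formula is a form of the lemma of Breiman (1965), familiar from Huser and Wadsworth (2019) and Engelke et al. (2019). In those papers the dependence class of $W$ is an input. Here both the additive structure and the asymptotic independence of $W$ are conclusions.

\subsection{Unimodal models}
A density is \emph{unimodal} if its upper level sets are convex. We call a field \emph{regular unimodal} if each $X_{B_n}=\{X(s):s\in B_n\}$ has a unimodal density $p_n$ with
\[
\log\left\{1+\E|\log p_n(X_{B_n})|\right\}=o(|B_n|).
\]
This condition is weak, since the expectation is typically of order $|B_n|$. We express independence at long range by \emph{tail triviality}: every event in $\bigcap_n\sigma\{X(s):s\notin B_n\}$ has probability zero or one.

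\begin{theorem}\label{t:uni}
Let $X$ be stationary, tail trivial and not constant. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $X$ is regular unimodal;
\item[(ii)] for each $n$ there is a latent variable $\Theta_n$ such that $X_{B_n}$ is log-concave given $\Theta_n$, and the mutual information satisfies $\mathrm{MI}(\Theta_n;X_{B_n})=o(|B_n|)$.
\end{itemize}
Then $X$ is log-concave and has a spectral density. If in addition $X$ is isotropic, and $d\ge3$ or $d=2$ and $W=X-\E X(0)$ satisfies (A3), then $X$ is asymptotically independent at every nonzero lag.
\end{theorem}

Condition (ii) holds for any mixture of $\exp\{o(|B_n|)\}$ log-concave distributions. The derivation is in Appendix A.2.3.

\subsection{The role of dimension}
\begin{theorem}\label{t:line}
Let $\xi_j$, $j\in\Z$, be independent standard exponential variables. Put $a_0=1$ and $a_j=1/(4j^2)$ for $j\ne0$. The process
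\[
X(s)=-\sum_{j\in\Z}a_{j-s}\,\xi_j
\]
is stationary, log-concave and tail trivial, has summable covariances and satisfies (A3). It is asymptotically dependent at every lag.
\end{theorem}

Hence the conclusions about tail dependence fail for $d=1$. Independent copies of this process along the rows of $\Z^2$ give a planar field that is asymptotically dependent at all horizontal lags. So isotropy cannot be dropped from Corollary \ref{c:dich}, and under (A3) the value $r=2$ in Theorem \ref{t:main}(b) is optimal. Related moving averages with a finite endpoint were studied by Davis and Resnick (1991). The derivation is in Appendix A.2.4.

\section{Application to existing models}\label{s:app}
When $W$ is a standard Gaussian field with a spectral density, $\Lambda(t)=t^2/2$ and $\lambda=\infty$. Table \ref{tab} shows that the criterion then recovers the known dependence classes (Sibuya, 1960; Krupskii et al., 2018; Morris et al., 2017).

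\begin{table}[ht]
\centering
\caption{The saddlepoint for models with Gaussian $W$. ``AD'' and ``AI'' stand for asymptotic dependence and independence, $Z$ is standard normal and $\nu\ge1$.}\label{tab}
\begin{tabular}{lcccc}
\toprule
Model & $T$ & $V$ & $\lim t(x)$ & Class\\
\midrule
Gaussian & $1$ & $0$ & $\infty$ & AI\\
Weibull factor & $1$ & Weibull, shape $>1$ & $\infty$ & AI\\
Exponential factor & $1$ & exponential, rate $\theta$ & $\theta$ & AD\\
Student $t$ & $(\chi^2_\nu/\nu)^{1/2}$ & $0$ & $\sqrt\nu$ & AD\\
Skew-$t$ & $(\chi^2_\nu/\nu)^{1/2}$ & $a|Z|$ & finite & AD\\
\bottomrule
\end{tabular}
\end{table}

The results also cover models whose bivariate distributions are unavailable. Examples are moving averages of log-concave innovations with arbitrary square-summable kernels, and stationary limits of Markov random fields with convex potentials and square-summable covariances. If such a field is isotropic, and satisfies (A3) when $d=2$, then it is asymptotically independent. In particular, every isotropic planar analogue of the process in Theorem \ref{t:line} with a positive summable kernel is asymptotically independent.

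There are two consequences for Bayesian analysis. First, a prior supported on the ergodic models of Corollary \ref{c:dich} gives asymptotic dependence posterior probability zero, whatever the data. Second, on the logarithmic scale the residual process of the HEVP is log-concave given its random effects, and the number of these effects grows with the size of the domain. Theorem \ref{t:uni} shows that a latent layer of this size is needed. In its setting, a tail-trivial and asymptotically dependent field can be conditionally log-concave only if the information in the latent variables is of the order of the number of sites, along a sequence of growing domains.

\section{Discussion}\label{s:disc}
We have classified stationary convex models for spatial extremes by their dependence class. In two or more dimensions, and under the stated assumptions, asymptotic dependence can only come from a global location or scale. The persistence of dependence at long range is therefore shared by all asymptotically dependent models in the class, and no other choice of $W$ removes it. Tail dependence that fades with distance requires leaving the class, as max-stable and local random effect models do.

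Three questions remain. We do not know whether (A3) can be removed in the plane. The proof only shows that, when $\lambda=\infty$, a counterexample must have $\Lambda(t)\ge\exp\{c(\log t)^2\}$ along a sequence. The results also do not give the coefficient of residual tail dependence. Finally, we have treated only stationary copulas, while in applications the dependence class may vary over space.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Balasubramanian, K. and Kasiviswanathan, S. (2026). A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728.

Balkema, G. and Nolde, N. (2010). Asymptotic independence for unimodal densities. \emph{Adv. Appl. Probab.} 42, 411--432.

Bhatia, R. (2007). \emph{Positive Definite Matrices}. Princeton University Press.

Bizeul, P., Klartag, B. and Lehec, J. (2026). Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.

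Borell, C. (1975). Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6, 111--136.

Breiman, L. (1965). On some limit theorems similar to the arc-sin law. \emph{Theory Probab. Appl.} 10, 323--331.

Bubeck, S. and Eldan, R. (2019). The entropic barrier: exponential families, log-concave geometry, and self-concordance. \emph{Math. Oper. Res.} 44, 264--276.

Davis, R. A. and Resnick, S. I. (1991). Extremes of moving averages of random variables with finite endpoint. \emph{Ann. Probab.} 19, 312--328.

Dell'Oro, L., Gaetan, C. and Opitz, T. (2026). Continuous mixtures of Gaussian processes as models for spatial extremes. arXiv:2602.09512.

Engelke, S., Opitz, T. and Wadsworth, J. (2019). Extremal dependence of random scale constructions. \emph{Extremes} 22, 623--666.

Hazra, A., Huser, R. and Bolin, D. (2025). Efficient modeling of spatial extremes over large geographical domains. \emph{J. Comput. Graph. Statist.} 34.

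Huser, R., Opitz, T. and Thibaud, E. (2017). Bridging asymptotic independence and dependence in spatial extremes using Gaussian scale mixtures. \emph{Spat. Stat.} 21, 166--186.

Huser, R. and Wadsworth, J. L. (2019). Modeling spatial processes with unknown extremal dependence class. \emph{J. Amer. Statist. Assoc.} 114, 434--444.

Huser, R. and Wadsworth, J. L. (2022). Advances in statistical modeling of spatial extremes. \emph{WIREs Comput. Stat.} 14, e1537.

Kim, A. K. H. and Samworth, R. J. (2016). Global rates of convergence in log-concave density estimation. \emph{Ann. Statist.} 44, 2756--2779.

Krupskii, P., Huser, R. and Genton, M. G. (2018). Factor copula models for replicated spatial data. \emph{J. Amer. Statist. Assoc.} 113, 467--479.

Letwin, B. (2026). The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164.

Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 307--358.

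Maruyama, G. (1949). The harmonic analysis of stationary stochastic processes. \emph{Mem. Fac. Sci. Kyushu Univ. Ser. A} 4, 45--106.

Mermin, N. D. and Wagner, H. (1966). Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models. \emph{Phys. Rev. Lett.} 17, 1133--1136.

Montanari, A. (2008). Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19, 385--403.

Morris, S. A., Reich, B. J., Thibaud, E. and Cooley, D. (2017). A space-time skew-$t$ model for threshold exceedances. \emph{Biometrics} 73, 749--758.

Reich, B. J. and Shaby, B. A. (2012). A hierarchical max-stable spatial model for extreme precipitation. \emph{Ann. Appl. Stat.} 6, 1430--1451.

Shi, M., Zhang, L., Risser, M. D. and Shaby, B. A. (2024). Spatial scale-aware tail dependence modeling for high-dimensional spatial extremes. arXiv:2412.07957.

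Sibuya, M. (1960). Bivariate extreme statistics, I. \emph{Ann. Inst. Statist. Math.} 11, 195--210.

Tian, Y. and Reich, B. J. (2020). A Bayesian semi-parametric hybrid model for spatial extremes with unknown dependence structure. arXiv:2003.10592.

Wadsworth, J. L. and Tawn, J. A. (2012). Dependence modelling for spatial extremes. \emph{Biometrika} 99, 253--272.

Wang, Y., Roy, P. and Stoev, S. A. (2013). Ergodic properties of sum- and max-stable stationary random fields via null and positive group actions. \emph{Ann. Probab.} 41, 206--228.
\par}

\section*{Appendix A.1: Technical details}
\subsection*{A.1.1 Results from the literature}
The \emph{tilt} of $\Pp$ by a random variable $Y$ is the measure $Q$ with $dQ/d\Pp=e^Y/\E e^Y$. Log-concavity is preserved by linear maps, independent products, weak limits, conditioning on coordinates, and tilting by linear functions. A vector is \emph{standardized} if it has mean zero and identity covariance. We use three results.
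\begin{itemize}
\item[(F1)] There are constants $0<c_0<1\le C_0$ such that every standardized log-concave density $g$ on $\R$ or $\R^2$ satisfies $g(z)\ge c_0$ for $\|z\|_\infty\le c_0$, and $g(z)\le C_0e^{-c_0|z|}$ for all $z$ (Lov\'asz and Vempala, 2007, Theorem 5.14; Kim and Samworth, 2016, Theorem 2).
\item[(F2)] If $Z$ is standardized and log-concave in $\R^n$ and $M$ is symmetric, then $\Var\langle MZ,Z\rangle\le8\|M\|_\HS^2$, where $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm (Letwin, 2026, Theorem 1.2).
\item[(F3)] If $Z$ is log-concave in $\R^n$ with covariance $\Sigma$ and $G$ is smooth and Lipschitz, then $\Var\,G(Z)\le C\,\E\langle\Sigma\nabla G(Z),\nabla G(Z)\rangle$ with $C$ universal. This is the KLS inequality (Bizeul et al., 2026, Theorem 1.1) after an affine change of variables.
\end{itemize}
By (F1), log-concave variables satisfy $\E Y^4\le C_1^2(\E Y^2)^2$ with $C_1$ universal. So if they converge to zero in probability, they do so in $L^2$. Also $\E e^{tY}<\infty$ when $|t|\,\mathrm{sd}(Y)<c_0$. Applying this to tilted laws shows that $\{t:\E e^{tY}<\infty\}$ is open. Hence $\Lambda(t)\to\infty$ as $t\uparrow\lambda$, and $\Lambda'$ increases from $0$ to the upper endpoint of $W(0)$ on $[0,\lambda)$.

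The same remarks apply to $W(0)+V-xT$. For $x$ as in \eqref{saddle} this variable has a negative mean and is positive with positive probability. So $t(x)$ exists and is unique.

\subsection*{A.1.2 Tail dependence and tilting}
Let $Y$ be log-concave and not constant, and let $Q$ be the tilt by $tY$, where $t>0$. Put
\[
y=\E_QY,\qquad A=t(Y-y),\qquad N=\mathrm{sd}_Q(A),\qquad \gamma=\E e^A,
\]
so that $d\Pp/dQ=\gamma e^{-A}$.

\begin{lemma}\label{l:saddle}
For $K\ge0$,
\[
\Pp(A>0)\ge\frac{c_0^2\gamma}{1+N},\qquad \Pp(A>K)\le\frac{2C_0e^{-K}\gamma}{1+N}.
\]
\end{lemma}
\begin{proof}
Apply (F1) to $A/N$ under $Q$. This gives $\E_Q(e^{-A};A>0)\ge c_0\int_0^{c_0}e^{-Nz}dz\ge c_0^2/(1+N)$ and $\E_Q(e^{-A};A>K)\le e^{-K}\min(1,C_0/N)$.
\end{proof}

\begin{lemma}\label{l:tilt}
Let $(Y,Y')$ be log-concave with equal marginal laws. Put $D=t(Y'-Y)$ and $\chi=\Pp(Y'>y\mid Y>y)$.
\begin{itemize}
\item[(i)] For each $c>0$ there is $b$, depending only on $c$, such that $\chi\ge c$ implies $\E_QD^2\le b$.
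\item[(ii)] For each $b$ there are $c>0$ and $N_1$, depending only on $b$, such that $\E_QD^2\le b$ and $N\ge N_1$ imply $\chi\ge c$.
\end{itemize}
\end{lemma}
\begin{proof}
By linear regression under $Q$, write $D=\mu+\beta Z_1+\tau Z_2$, where $Z_1=A/N$, $\tau\ge0$, and $(Z_1,Z_2)$ is standardized and log-concave. If $\tau=0$, take $Z_2$ to be an independent standard normal variable.

(i) Let $c_1=cc_0^2/2$ and choose $K>0$ with $4C_0e^{-K}\le c_1$. The variables $A$ and $A+D$ have the same law under $\Pp$. By Lemma \ref{l:saddle}, the event $\{0<A\le K,\ 0<A+D\le K\}$ has $\Pp$-probability at least $c_1\gamma/(1+N)$. On this event $d\Pp/dQ\le\gamma$, so
\begin{equation}\label{window}
Q(0<A\le K,\ |D|\le K)\ge\frac{c_1}{1+N}.
\end{equation}
Put $N_0=\max(1,4K/c_0)$.

\textit{Case 1}: $N<N_0$. Then $Q(|D|\le K)\ge c_1/(1+N_0)$. The density bound in (F1) now bounds $\mathrm{sd}_Q(D)$, and Chebyshev's inequality bounds $|\mu|$.

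\textit{Case 2}: $N\ge N_0$. The right side of \eqref{window} is at least $c_1/(2N)$. By (F1) the left side is at most $2C_0K^2/(N\tau)$, so $\tau\le4C_0K^2/c_1$. Again by (F1), there is $M=M(c)$ with
\[
Q(0<Z_1\le K/N,\ |Z_2|>M)\le c_1/(4N).
\]
So the event in \eqref{window} meets $\{|Z_2|\le M\}$. Since $K/N\le c_0/4$, this gives
\[
-K\le\mu+c_0|\beta|/4+\tau M .
\]
On the other hand, $\E_Qe^D=1$ because the marginal laws are equal. By the lower bound in (F1), $D\ge\mu+c_0|\beta|/2$ with $Q$-probability at least $c_0^3/4$. Therefore
\[
\mu+c_0|\beta|/2\le\log(4/c_0^3).
\]
These two inequalities bound $|\beta|$, and then $|\mu|$, in terms of $c$.

(ii) Put $K=\sqrt{3b}$ and $N_1=(K+1)/c_0$. On the event $\{K<A\le K+1,\ |Z_2|\le c_0\}$ we have $|Z_1|\le c_0$, so $|D|\le K$ and both $Y$ and $Y'$ exceed $y$. By (F1) this event has $Q$-probability at least $2c_0^2/N$. Its $\Pp$-probability is therefore at least $2c_0^2e^{-K-1}\gamma/N$, while $\Pp(Y>y)\le2C_0\gamma/N$.
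\end{proof}

\subsection*{A.1.3 Covariances under tilting}
The next lemma is a Hilbert--Schmidt version of the self-concordance of log-concave exponential families (Bubeck and Eldan, 2019). Its first step is Letwin's bound for third moments. Its second is the exponential metric increasing property (Bhatia, 2007, Chapter 6).

\begin{lemma}\label{l:cov}
Let $Z$ be log-concave in $\R^n$ with nonsingular covariance. Suppose that the tilts $Q_0$ and $Q_1$ by $\langle\theta,Z\rangle$ and $\langle\theta+v,Z\rangle$ exist, and let $\Sigma_0,\Sigma_1$ be the covariances of $Z$ under them. Then
\[
\|\log\Sigma_1-\log\Sigma_0\|_\HS^2\le8\left(\E_{Q_1}\langle v,Z\rangle-\E_{Q_0}\langle v,Z\rangle\right).
\]
\end{lemma}
\begin{proof}
For $u\in[0,1]$, work under the tilt by $\langle\theta+uv,Z\rangle$. Let $\Sigma_u$ be the covariance of $Z$, let $\tilde Z=\Sigma_u^{-1/2}(Z-\E_uZ)$, and put $M=\Sigma_u^{-1/2}\dot\Sigma_u\Sigma_u^{-1/2}$. Differentiation gives $M=\E_u\{\langle v,Z-\E_uZ\rangle\tilde Z\tilde Z^{\top}\}$. By (F2),
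\[
\|M\|_\HS^2=\mathrm{Cov}_u\big(\langle v,Z\rangle,\langle M\tilde Z,\tilde Z\rangle\big)\le\sqrt8\,\|M\|_\HS\,\mathrm{sd}_u\langle v,Z\rangle .
\]
In an eigenbasis of $\Sigma_u$, with eigenvalues $\sigma_i$, the derivative of $\log\Sigma_u$ has entries
\[
M_{ij}\sqrt{\sigma_i\sigma_j}\,\frac{\log\sigma_i-\log\sigma_j}{\sigma_i-\sigma_j},
\]
read as $M_{ij}$ when $\sigma_i=\sigma_j$. The geometric mean is at most the logarithmic mean, so this derivative has norm at most $\|M\|_\HS\le\sqrt8\,\mathrm{sd}_u\langle v,Z\rangle$. Integrate over $u$, apply the Cauchy--Schwarz inequality, and use $\frac{d}{du}\E_u\langle v,Z\rangle=\Var_u\langle v,Z\rangle$.
\end{proof}

\section*{Appendix A.2: Derivations}
\subsection*{A.2.1 Derivation of the location-scale representation}
\textit{Step 1: Lifting.} We use the standard gamma representation of a convex measure. The vector $X_{B_n}$ is an affine image of a vector $\zeta\in\R^k$ with density $\varphi^{-(k+1)}$. Given $\zeta$, let $T_n$ be gamma with shape $k+1$ and rate $\varphi(\zeta)$. Then $(T_n,T_n\zeta)$ has density
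\[
(\tau,y)\mapsto\exp\{-\tau\varphi(y/\tau)\}/k!,\qquad\tau>0,
\]
which is log-concave because the perspective of a convex function is convex. So $(T_n,T_nX_{B_n})$ is log-concave. Rescale $T_n$ to have mean one.

Along a subsequence, $(T_n,X)$ converges in law to some $(T,X)$, and $(T,TX)$ is log-concave. By (F1), $\E T_n^2$ is bounded, so $\E T=1$. Thus $T$ is either equal to one or has a density, and $T>0$ almost surely. If $X$ is log-concave, skip this step and take $T=1$.

\textit{Step 2: Weighted averages.} Put $V=TR$ and $W=T(X-R)$. The averages of $X$ over $B_n$ converge to $R$ in probability, so $(T,V,W)$ is log-concave. For finitely supported weights $a=(a_s)$, define
\[
\epsilon(\eta)=\sup\Big\{\Var\sum_sa_sW(s):\ \|a\|_1\le1,\ \|a\|_\infty\le\eta\Big\}.
\]
We claim that $\epsilon(\eta)\to0$ as $\eta\to0$. Take any sequence of weights with $\|a\|_1\le1$ and $\|a\|_\infty\to0$. Their Fourier transforms $\hat a$ are bounded by one and tend to zero in $L^2$, so $\int|\hat a|^2f\to0$ for every integrable $f$. By either form of (A2), $\sum_sa_s\{X(s)-R\}\to0$ in probability. Hence $\sum_sa_sW(s)\to0$ in probability, and by log-concavity also in $L^2$. This proves the claim.

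\textit{Step 3: Independence.} This step parallels the ergodicity criterion of Maruyama (1949) for Gaussian processes. Let $g$ be a smooth, compactly supported function of finitely many coordinates, and put
\[
G_n=\frac1{|B_n|}\sum_{s\in B_n}g\{W(\cdot+s)\}.
\]
For a constant $C_g$ we have $\|\nabla G_n\|_1\le C_g$ and $\|\nabla G_n\|_\infty\le C_g/|B_n|$. By (F3), $\Var\,G_n\le CC_g^2\,\epsilon(1/|B_n|)\to0$.

By the ergodic theorem, the empirical distribution of the shifts of $X$ over $B_n$ converges weakly, almost surely, to the ergodic component $\Pp(X\in\cdot\mid\mathcal I)$. Therefore $G_n\to\int g\,d\pi$ almost surely, where $\pi$ is the image of this component under $x\mapsto T(x-R)$. Since $G_n$ is bounded and its variance vanishes, $\int g\,d\pi$ is almost surely constant. Using countably many $g$, we see that $\pi$ is not random.

The marginal variance of $\pi$ is $T^2\,\Var\{X(0)\mid\mathcal I\}$, so this quantity is a constant. It is positive because $X$ is not almost surely constant in $s$. Thus $T$, and with it $V$, is $\mathcal I$-measurable. It follows that the conditional law of $W$ given $\mathcal I$ is $\pi$. So $W$ is independent of $(T,V)$, and it is stationary, ergodic and centered. Its spectral measure is proportional to that in (A2). This proves Theorem \ref{t:rep}.\qed

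\subsection*{A.2.2 Derivation of tail dependence for convex models}
Fix $x$ and write $t=t(x)$, $U=V-xT$ and $Y(s)=W(s)+U$. The field $Y$ is log-concave, and $X(s)>x$ exactly when $Y(s)>0$. By \eqref{saddle}, $Y(s)$ has mean zero under the tilt by $tY(s)$. Under that tilt, $U$ and $W$ remain independent, and $W$ has the same law as under the tilt $Q_s$ by $tW(s)$.

\medskip\noindent\textit{Part (a).} Under the tilt by $tY(0)$, the means of $W(0)$ and $U$ are $m$ and $-m$. If $U$ is constant, then $\Pp(U\ge-m)=1$. Otherwise apply Lemma \ref{l:saddle} to $U$ and to $Y(0)$. We have $N_U\le N_Y$, and $\gamma_U/\gamma_Y=e^{tm-\Lambda(t)}\ge1$ by convexity of $\Lambda$. In both cases
\[
\Pp(U\ge-m)\ge\frac{c_0^2}{2C_0}\,\Pp\{Y(0)>0\}.
\]
Part (a) follows, since $\Pp\{Y(0)>0,Y(h)>0\}\ge\Pp(U\ge-m)\,\Pp\{W(0)>m,W(h)>m\}$.

\medskip\noindent\textit{Part (b).} Suppose that along a subsequence all the $\chi_{x_k}(h_i)$ stay above a positive constant. By Lemma \ref{l:tilt}(i) and stationarity, there is $b$ such that
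\begin{equation}\label{bound}
\E_{Q_s}\big[t^2\{W(s\pm h_i)-W(s)\}^2\big]\le b\qquad(s\in\Z^d,\ 1\le i\le r)
\end{equation}
for a sequence of values $t\to\lambda$. We show that this is impossible.

\medskip\noindent\textit{Case 1}: $\lambda<\infty$. Write $h=h_1$ and $D=t\{W(s+h)-W(s)\}$, so that $dQ_{s+h}/dQ_s=e^D$. Let $Z$ be any finite linear combination of the values of $W$. Splitting according to whether $D\ge-K$ gives
\[
\E_{Q_s}Z^2\le e^K\E_{Q_{s+h}}Z^2+C_1\frac{\sqrt b}{K}\,\E_{Q_s}Z^2 .
\]
With $K=2C_1\sqrt b$ we get $\E_{Q_s}Z^2\le2e^K\E_{Q_{s+h}}Z^2$. By iteration and \eqref{bound}, each increment $t\{W((j+1)h)-W(jh)\}$, $j\ge0$, is bounded in $L^2(Q_0)$ uniformly in $t$.

Let $\bar W=n^{-1}\sum_{j=0}^{n-1}W(jh)$. Summing the increments gives $\E_{Q_0}[t\{\bar W-W(0)\}]\ge-C_n$, with $C_n$ independent of $t$. By Jensen's inequality,
\[
\E e^{t\bar W}=e^{\Lambda(t)}\,\E_{Q_0}e^{t\{\bar W-W(0)\}}\ge e^{\Lambda(t)-C_n}.
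\]
Since $W$ has a spectral density, we can fix $n$ with $\lambda\,\mathrm{sd}(\bar W)<c_0$. The left side is then bounded as $t\uparrow\lambda$, while $\Lambda(t)\to\infty$. This is a contradiction.

\medskip\noindent\textit{Case 2}: $\lambda=\infty$ and $r\in\{2,3\}$. Let $\mathcal H$ be the closed real span of $W$ in $L^2(\Pp)$. Any finitely many of its elements are jointly log-concave. Constants below do not depend on $t$ or on the grid size $L$.

\textit{Test vectors.} Let $f$ be the spectral density, which we take to be even, and put $g_s=W(s+h_1)-W(s)$. Under the spectral isometry $W(s)\leftrightarrow e^{is\cdot\omega}$, let $e_s\in\mathcal H$ correspond to
\[
e^{is\cdot\omega}\,(e^{ih_1\cdot\omega}-1)\,I\{f(\omega)\le f_0\}.
\]
Fix $f_0$ so large that $a=\langle e_s,g_s\rangle=\|e_0\|^2>0$. The numbers $\langle e_0,e_s\rangle$ are the Fourier coefficients of a bounded function, so $\kappa=\sum_s\langle e_0,e_s\rangle^2<\infty$. The Gram matrix of the tensors $e_s\otimes e_s$ has nonnegative entries and row sums at most $\kappa$, so its norm is at most $\kappa$. Hence, for every symmetric operator $M$ on a finite-dimensional subspace of $\mathcal H$,
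\begin{equation}\label{bessel}
\sum_s\langle Me_s,e_s\rangle^2\le\kappa\|M\|_\HS^2,
\end{equation}
where the sum is over any set of sites whose vectors $e_s$ lie in that subspace.

\textit{Covariance operators.} For $L\ge2$ let $\Gamma=\{\sum_ij_ih_i:1\le j_i\le L\}$, a grid with $L^r$ distinct points. Write $z\sim z'$ if $z-z'=\pm h_i$ for some $i$. On the span of $\{W(s),g_s,e_s:s\in\Gamma\}$, define positive definite operators $\Sigma_z$, $z\in\Gamma$, by
\[
\langle\Sigma_zg,g\rangle=\Var_{Q_z}(g).
\]
The corresponding operator under $\Pp$ is the identity. Let $M_z$ be the positive part of $-\log\Sigma_z$.

Taking the positive part is the metric projection onto the cone of positive semidefinite operators, so it is $1$-Lipschitz in the Hilbert--Schmidt norm. Apply Lemma \ref{l:cov} to an orthonormal basis of the span, first for the pair $(Q_z,Q_{z'})$ and then for $(\Pp,Q_z)$. With \eqref{bound} and the convexity of $\Lambda$, this gives
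\begin{equation}\label{hs}
\|M_z-M_{z'}\|_\HS^2\le16\sqrt b\quad(z\sim z'),\qquad
\|M_z\|_\HS^2\le8t\Lambda'(t)\le8\Lambda(2t).
\end{equation}
For $s\in\Gamma$ define the function $\phi_s(z)=\langle M_ze_s,e_s\rangle$ on $\Gamma$.

\textit{Lower bound.} Let $t\ge1$, and let $\Pi$ be the spectral projection of $\Sigma_s$ onto eigenvalues at most $1/t$. By \eqref{bound}, $\langle\Sigma_sg_s,g_s\rangle\le b/t^2$, and so $\|g_s-\Pi g_s\|^2\le b/t$. Therefore
\[
a=\langle e_s,g_s\rangle\le\|\Pi e_s\|\,\|g_0\|+\|e_0\|\sqrt{b/t}.
\]
For large $t$ this gives $\|\Pi e_s\|^2\ge a'$, where $a'=a^2/(4\|g_0\|^2)$. Since $M_s-(\log t)\Pi$ is positive semidefinite,
\begin{equation}\label{low}
\phi_s(s)\ge a'\log t\qquad(s\in\Gamma).
\end{equation}

\textit{Upper bound.} Every function $\phi$ on $\Gamma$ satisfies
\begin{equation}\label{sob}
\phi(s)^2\le2G_r(L)\sum_{z\sim z'}\{\phi(z)-\phi(z')\}^2+\frac2{L^r}\sum_z\phi(z)^2,
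\end{equation}
where each edge is counted once, $G_2(L)=C\log L$ and $G_3(L)=C$. To see this, expand $\phi$ in the cosine eigenbasis of the grid Laplacian, indexed by $k\in\{0,\ldots,L-1\}^r$. The normalized eigenfunctions are bounded by $(2/L)^{r/2}$, and the eigenvalues are $\sum_i4\sin^2\{\pi k_i/(2L)\}\ge4|k|^2/L^2$. By the Cauchy--Schwarz inequality, the squared difference between $\phi(s)$ and the mean of $\phi$ is at most the sum over edges times
\[
\Big(\frac2L\Big)^r\sum_{k\ne0}\frac{L^2}{4|k|^2}\le G_r(L).
\]

Apply \eqref{sob} to each $\phi_s$ and sum over $s\in\Gamma$. On the right, exchange the order of summation and use \eqref{bessel} and \eqref{hs}. There are at most $rL^r$ edges. Together with \eqref{low}, and after division by $L^r$, this yields
\[
(a'\log t)^2\le32r\kappa\sqrt b\;G_r(L)+\frac{16\kappa\Lambda(2t)}{L^r}.
\]
Choose $L=2+\lceil\Lambda(2t)\rceil$. For $r=3$ the right side is bounded. For $r=2$ it is $O[\log\{3+\Lambda(2t)\}]$, which is $o\{(\log t)^2\}$ under (A3). In both cases we reach a contradiction as $t\to\infty$. This proves Theorem \ref{t:main}.\qed

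\medskip\noindent\textit{Corollary \ref{c:dich}.} The images of a nonzero lag under permutations and sign changes span $\R^d$, and they share the same value of $\chi_x$. So $t(x)\to\lambda$ implies asymptotic independence by part (b).

Otherwise $t(x_k)\le t_0<\lambda$ along some sequence $x_k\uparrow x^\star$. With $m_0=\Lambda'(t_0)$, part (a) gives
\[
\chi_{x_k}(h)\ge c\,\Pp\{W(0)>m_0,\ W(h)>m_0\}.
\]
Since $W$ is ergodic, the average of the right side over $h\in B_n$ tends to $c\,\Pp\{W(0)>m_0\}^2$. This is positive because $m_0$ lies below the upper endpoint of $W(0)$.

Finally, if $X$ is ergodic, then the $\mathcal I$-measurable variables $T$ and $V$ are constant. Then $\Lambda'\{t(x)\}=xT-V$, so $t(x)\to\lambda$.\qed

\medskip\noindent\textit{Corollary \ref{c:lc}.} With $T=1$, the function $t(x)$ is the inverse of the derivative of the cumulant generating function of $X(0)$. So $t(x)\to\min(\lambda,\lambda_V)$, which settles the case $\lambda_V\ge\lambda$.

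If $\lambda_V<\lambda$, the hazard rate of $V$ increases to $\lambda_V$. Hence $\Pp(V>x-w)/\Pp(V>x)$ tends to $e^{\lambda_Vw}$ and is bounded by $\max(1,e^{\lambda_Vw})$. Dominated convergence with $w=W(0)$ and with $w=\min\{W(0),W(h)\}$ gives the formula.\qed

\subsection*{A.2.3 Derivation for unimodal models}
\textit{Condition (i) implies (ii).} Let $\Theta_n=\log p_n(X_{B_n})-\xi$, where $\xi$ is an independent standard exponential variable. The pair $(X_{B_n},\Theta_n)$ has density $e^\theta I\{p_n(x)>e^\theta\}$. Given $\Theta_n$, the vector $X_{B_n}$ is therefore uniform on a convex set.

The mutual information is the differential entropy of $\Theta_n$ minus that of $\xi$, which equals one. The Laplace law has the largest entropy for a given absolute mean, so
\[
\mathrm{MI}(\Theta_n;X_{B_n})\le\log(2\E|\Theta_n|)=o(|B_n|).
\]

\textit{Log-concavity.} We use the pinning argument of Montanari (2008). Fix a finite set $S\subset\Z^d$. Metrize weak convergence on $\R^S$ by $\rho(\nu,\nu')=\sum_i2^{-i}|\int g_i\,d(\nu-\nu')|$, for suitable continuous functions with $|g_i|\le1$. Write $\mathcal L$ for a law or conditional law.

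Let $\epsilon>0$. By tail triviality, reverse martingale convergence and Jensen's inequality, there is $\ell$ with $S\subset B_\ell$ such that
\begin{equation}\label{far}
\E\,\rho\{\mathcal L(X_S\mid X_F),\mathcal L(X_S)\}\le\epsilon\qquad\text{for all }F\subset\Z^d\setminus B_\ell .
\end{equation}
For large $n$, place disjoint translates $B_\ell+s_1,\ldots,B_\ell+s_J$ inside $B_n$, with $J\ge c_\ell|B_n|$ and $c_\ell>0$. Put $S_j=S+s_j$ and $F_j=\bigcup_{i<j}S_i$. By the chain rule,
\[
\sum_{j=1}^J\mathrm{MI}(\Theta_n;X_{S_j}\mid X_{F_j})\le\mathrm{MI}(\Theta_n;X_{B_n})=o(J).
\]
For large $n$, Pinsker's inequality then gives some $j$ with
\[
\E\,\rho\{\mathcal L(X_{S_j}\mid\Theta_n,X_{F_j}),\mathcal L(X_{S_j}\mid X_{F_j})\}\le\epsilon .
\]
The first of these conditional laws is almost surely log-concave. By stationarity and \eqref{far}, the second is within $\epsilon$ of $\mathcal L(X_S)$ on average. Thus some log-concave law lies within $2\epsilon$ of $\mathcal L(X_S)$. Since $\epsilon$ is arbitrary, $X_S$ is log-concave.

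\textit{Spectral density.} Let $\mu$ be the spectral measure of $W=X-\E X(0)$. Let $\mathcal H_n\subset L^2(\mu)$ correspond to the closed span of $\{W(s):s\notin B_n\}$. Tail triviality gives $\bigcap_n\mathcal H_n=\{0\}$, so $\bigcup_n\mathcal H_n^\perp$ is dense in $L^2(\mu)$.

If $\psi\in\mathcal H_n^\perp$, then the measure $\psi\,d\mu$ has finitely many nonzero Fourier coefficients, so it is absolutely continuous. Hence $\psi$ vanishes almost everywhere for the singular part of $\mu$. By density, that part is zero.

A stationary tail-trivial field is ergodic, so Corollary \ref{c:dich} completes the proof of Theorem \ref{t:uni}.\qed

\subsection*{A.2.4 Derivation for the process on the line}
The process is a limit of linear images of log-concave vectors. Its covariances are summable because $a\in\ell^1$, and (A3) holds because $X\le0$.

\textit{Tail dependence.} Let $Q$ be the tilt by $tX(0)$. As $t\to\infty$, the threshold $\E_QX(0)$ increases continuously to $x^\star=0$. Under $Q$, the variables $\xi_j'=(1+ta_j)\xi_j$ are independent standard exponentials. For a fixed lag $h$,
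\[
D=t\{X(h)-X(0)\}=\sum_j(1-q_j)\xi_j',\qquad q_j=\frac{1+ta_{j-h}}{1+ta_j}.
\]
Each $q_j$ lies between $1$ and $a_{j-h}/a_j=1+O(1/|j|)$. So the $q_j$ stay in a compact subset of $(0,\infty)$, and $\sum_j(1-q_j)^2$ is bounded, uniformly in $t$. Since $\sum_j\log q_j=0$, both
\[
\Var_QD=\sum_j(1-q_j)^2\qquad\text{and}\qquad\E_QD=-\sum_j(q_j-1-\log q_j)
\]
are bounded. Also $N^2=\sum_j\{ta_j/(1+ta_j)\}^2\to\infty$. Lemma \ref{l:tilt}(ii) gives $\liminf\chi_x(h)>0$.

\textit{Tail triviality.} Since $\sum_{j\ne0}a_j=\pi^2/12<1$, convolution with $a$ is invertible on $\ell^1$. So the set $\mathcal V$ of $v\in\ell^1$ for which $a*v$ has finite support is dense in $\ell^1$. Let $F(\xi)$ be the indicator of a tail event of $X$. Then $F(\xi+v)=F(\xi)$ for $v\in\mathcal V$.

For a bounded Lipschitz function $g$ of finitely many coordinates, it follows that
\[
\E\{F(\xi+v)g(\xi+v)\}=\E\{F(\xi)g(\xi+v)\},\qquad v\in\mathcal V.
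\]
Both sides are continuous in $v\in\ell^1$, because the laws of $\xi+v$ and $\xi+v'$ are within $\|v-v'\|_1$ in total variation. So the identity holds for all $v\in\ell^1$. Hence $F(\xi+v)=F(\xi)$ almost surely for each finitely supported $v$.

By Fubini's theorem, $F(\xi)$ is almost surely unchanged when finitely many $\xi_j$ are resampled. It is therefore independent of every finite set of the $\xi_j$, and so it is almost surely constant. This proves Theorem \ref{t:line}.\qed

\end{document}
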